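\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Span}{span}

\title{Convex Choice without Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Which multidimensional preferences allow incentive compatibility to be verified locally along line segments? We study this question without assuming lotteries or differentiability. With transfers, the answer is a complete list: valuations depend on a single index, or are linear-fractional, or are logarithmic, or there are just three outcomes and valuations are integrals on a cubic curve. With income effects or with no money at all, non-satiated preferences that are nowhere one-dimensional must have an affine representation. In a spatial model of dimension at least two, preferences must be those of a Bregman loss.
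\end{abstract}

\section{Introduction}

When private information is one-dimensional, the Spence--Mirrlees condition is a mild restriction. It signs a derivative and otherwise leaves the utility function free, yet it makes local incentive constraints imply global ones. Models with multidimensional private information are usually far more specific. Utility takes the \emph{affine form} $\gamma(a)\cdot\theta+w(a)$, where $a$ is the action and $\theta\in\R^n$ the type. Is that a habit, or is there no alternative?

\citet{KK} make the question precise. They show that incentive compatibility (IC) can be verified locally along every line segment of types exactly when preferences have \emph{convex choice}, meaning that the types who strictly prefer one action to another form a convex set, and satisfy a condition on indifferences. We call the conjunction \emph{strong convex choice}. They also show, under regularity conditions, that a closely related requirement over \emph{lotteries} forces preferences to be one-dimensional or affine. Lotteries drive that argument, because they extend the requirement to every linear combination of utility differences. This leaves open the deterministic models in which single crossing is most used: quality and price, income and consumption, finitely many allocations with payments, or a sender who ranks a receiver's actions. There one might hope for a large supply of tractable nonlinear specifications.

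We show that there is no such supply. Proposition~\ref{p:transfers} lists all continuous quasilinear preferences with strong convex choice, for any set of outcomes and any dimension. There are four families. Valuations may depend on a single index of the type. They may be ratios of affine functions with a common denominator, which is the standard linear model in other coordinates. They may be a common multiple of logarithms of affine functions. Or there are exactly three outcomes, and valuation differences are integrals on a plane cubic curve, typically elliptic integrals. The second and third families have affine representations. The fourth need not, but it cannot accommodate another outcome. So with four or more distinct outcomes, preferences have a single index or an affine representation.

Proposition~\ref{p:general} drops quasilinearity. If preferences are continuous and non-satiated, and no piece of an indifference set is shared by a whole hyperplane of types, then strong convex choice is equivalent to an affine representation. This covers the two-good models of screening, taxation and signaling. A variant covers finitely many outcomes with arbitrary income effects. Proposition~\ref{p:spatial} treats the spatial model of cheap talk and needs no richness assumption: in two or more dimensions, strong convex choice holds exactly for Bregman losses.

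One reading of these results is that the affine form is not the price of allowing randomization. Transitivity of each type's preferences already imposes it. Single crossing along segments is a qualitative assumption in one dimension, but it becomes a functional-form assumption as soon as there is a second. Like Kartik and Kleiner, we take the linear structure of the type space as given, and we do not address other ways of verifying IC.

\paragraph{Related Literature.}
The property we study goes back to \citet{Grandmont}, who showed that it makes each binary comparison a half-space and asked whether it yields an affine representation. \citet[Appendix B]{KK} give counterexamples; our results show how special any counterexample must be. Their Propositions 5 and 6, like the one-dimensional results of \citet{KLR}, assume that the set of utility functions $\{u(a,\cdot)\}_{a\in A}$ is convex. On local IC and implementability, see also \citet{Carroll}, \citet{SY} and \citet{BMN}.

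Linear representations have been derived from related consistency axioms by \citet{Young}, using symmetry, and by \citet{GS}, assuming that every four alternatives are ranked in all 24 ways; \citet{OC} replaces the latter by weaker diversity and an extension axiom. Those diversity assumptions exclude dominated alternatives, and hence money. Our Lemma~\ref{l:exist} borrows the Desargues-type step in Gilboa and Schmeidler's argument. \citet{Aurenhammer} gives a related result for a single convex partition.

The cubic family comes from web geometry. Its local planar form is the theorem of \citet{GrafSauer}; see \citet{BB}. Our proof of that step follows Darboux's approach to the converse of Abel's theorem \citep[see][]{PP}, and the smoothing by convolution is a standard device for functional equations \citep{Jarai}. What we add for Proposition~\ref{p:transfers} is the global statement in every dimension and the classification for arbitrary outcome sets. Logarithmic costs are familiar in optimal transport \citep{Wong}. That Bregman losses have convex Voronoi cells is well known \citep{BNN}; Proposition~\ref{p:spatial} is an ordinal converse, distinct from the cardinal characterization by means in \citet{BGW}.

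\section{Convex Choice with Transfers}

An agent has a type $\theta$ in a nonempty open convex set $\Theta\subset\R^n$ and utility $u(a,\theta)$ over actions $a\in A$.\footnote{If a convex type space is not open, the results apply to its relative interior.} A function \emph{represents} $u$ if it gives every type the same ranking of actions. A representation is \emph{affine} if it is affine in $\theta$ for each $a$.

\begin{definition}\label{d:scc}
$u$ has \emph{strong convex choice} if, whenever $u(a,\theta)>u(b,\theta)$ and $u(a,\theta')\ge u(b,\theta')$, every type strictly between $\theta$ and $\theta'$ strictly prefers $a$ to $b$.
\end{definition}

A mechanism assigns an action to each type. It is IC if no type gains by mimicking another. It is locally IC if each $\theta$ has a neighborhood such that, for every $\theta'$ in it, neither of $\theta$ and $\theta'$ gains by mimicking the other. By \citet[Proposition 1]{KK}, strong convex choice holds if and only if, on every line segment in $\Theta$, every locally IC mechanism is IC. Each proposition below is therefore also a characterization of when local IC suffices on all segments. An affine representation clearly implies strong convex choice.

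\subsection{The Classification}

In this section $A=Y\times\R$ and $u((y,t),\theta)=v(y,\theta)-t$, where $Y$ is an arbitrary set of outcomes and $v$ is continuous in $\theta$. Two outcomes are \emph{equivalent} if their valuations differ by a constant. Call a function on $\Theta$ \emph{straight} if it is continuous and, on each line segment, either constant or strictly monotone. Strong convex choice then says that every difference $v(y,\cdot)-v(y',\cdot)$ is straight.

With two outcomes any straight function will do. With three, we need three straight functions that sum to zero. Linear functions qualify, but so do some less obvious ones.

\begin{example}\label{e:roots}
Let $\Theta$ be an open convex subset of $\{\theta\in\R^2:4\theta_1^3>27\theta_2^2\}$, and let $d_1(\theta)<d_2(\theta)<d_3(\theta)$ be the roots of
\[
s^3-\theta_1s-\theta_2=0.
\]
The roots sum to zero, so there are valuations with $v(y_i,\cdot)-v(y_{i+1},\cdot)=d_i$, indices being taken modulo 3. The equation is linear in $\theta$ for fixed $s$, so the level sets of $d_i$ are lines and $d_i$ is straight. Thus $u$ has strong convex choice. But the three differences have different level sets, and Example~\ref{e:noaffine} shows that there is no affine representation.
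\end{example}

The example belongs to the following family.

\begin{definition}\label{d:cubic}
Smooth functions $d_1,d_2,d_3$ on an open convex set $X\subset\R^2$ form a \emph{cubic triple} if they sum to zero, $\nabla d_1$ and $\nabla d_2$ are everywhere independent, and there is a homogeneous cubic polynomial $G$ such that, for all $\theta\in X$ and $\xi\in\R^2$,
\begin{equation}\label{eq:cubic}
\frac{\prod_{i=1}^3\nabla d_i(\theta)\cdot\xi}{\det\bigl(\nabla d_1(\theta),\nabla d_2(\theta)\bigr)^2}
=G(\xi_1,\ \xi_2,\ \theta_2\xi_1-\theta_1\xi_2).
\end{equation}
\end{definition}

The arguments of $G$ are the coordinates of the line through $\theta$ with direction $\xi$. So the level lines of all three functions are points of one cubic curve, $G=0$. The definition is constructive: any $G$ whose right-hand side has three distinct real linear factors at each $\theta\in X$ determines a cubic triple, by factoring and integrating (Lemma~\ref{l:GS}). When the curve is nonsingular, the $d_i$ are elliptic integrals.

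In the next result, every symbol $\ell$, with or without a subscript, denotes an affine function of $\theta$.

\begin{proposition}\label{p:transfers}
The utility $v(y,\theta)-t$ has strong convex choice if and only if, after adding to $v$ a function of $\theta$ alone and a function of $y$ alone, it has one of these forms:
\begin{enumerate}
\item \emph{Single index:} $v(y,\theta)=\tilde v(y,\tau(\theta))$, where $\tau:\Theta\to\R$ is straight and every difference $\tilde v(y,\cdot)-\tilde v(y',\cdot)$ is constant or strictly monotone on $\tau(\Theta)$.
\item \emph{Linear-fractional:} $v(y,\theta)=\ell_y(\theta)/\ell(\theta)$, where $\ell>0$ on $\Theta$.
\item \emph{Logarithmic:} $v(y,\theta)=k\log\ell_y(\theta)$, where $k\ne0$ and every $\ell_y>0$ on $\Theta$.
\item \emph{Cubic:} up to equivalence there are exactly three outcomes, and
\[
v(y_i,\theta)-v(y_{i+1},\theta)=d_i(\tau(\theta)).
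\]
Here $\tau=(\ell_1/\ell,\ell_2/\ell)$ for linearly independent $\ell_1,\ell_2,\ell$ with $\ell>0$ on $\Theta$, and $(d_1,d_2,d_3)$ is a cubic triple on $\tau(\Theta)$.
\end{enumerate}
\end{proposition}

(Appendix~\ref{app:proofs} proves all the propositions.)

Forms 2 and 3 have the affine representations
\begin{equation}\label{eq:reps}
\ell_y(\theta)-t\,\ell(\theta)\qquad\text{and}\qquad k\,e^{-t/k}\,\ell_y(\theta),
\end{equation}
respectively. Hence, \emph{with at least four inequivalent outcomes, preferences have a single index or an affine representation.} The proposition assumes only continuity, and the forms hold on all of $\Theta$. In particular, one cannot paste a one-dimensional specification on part of the type space to a multidimensional one elsewhere.

\paragraph{Proof idea.}
Fix three outcomes. Through each type pass three hyperplanes, one for each valuation difference. Suppose they are distinct at some type. Because the differences sum to zero, each family of hyperplanes can be recovered from the other two by averaging, which makes all three smooth. The left-hand side of \eqref{eq:cubic} is then constant as $\theta$ moves in direction $\xi$, and this forces it to be a polynomial. The polynomial in turn prevents the hyperplanes from merging anywhere in $\Theta$, because valuations would be unbounded there.

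Now add a fourth outcome. Unless the cubic curve is a union of three lines, a single valuation difference determines the whole curve, and there is no room for the new outcome. Three concurrent lines give form 2, and three lines forming a triangle give form 3.

\subsection{Implementability}

\citet[Proposition 3]{KK} show that under convex choice and continuity, a weakly monotone allocation rule with finite range is implementable. Proposition~\ref{p:transfers} identifies the valuations with strong convex choice to which that result applies. Form 1 is the classical one-dimensional case. Form 2 is the case of \citet{SY}: valuations are linear in $(\theta,1)/\ell(\theta)$, which ranges over a convex set. The additional cases are the logarithmic and cubic ones.

The logarithmic family has a simple interpretation when $k>0$. By \eqref{eq:reps}, the agent has linear values and pays by waiting, or by giving up a share of what she receives. The characterization of \citet{Rochet} applies to it after a change of scale. A mechanism $(y(\cdot),t(\cdot))$ with indirect utility $U$ is IC if and only if $ke^{U/k}$ is convex and has $ke^{-t(\theta)/k}\nabla\ell_{y(\theta)}$ as a subgradient at each $\theta$.

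\section{General Preferences}

We now drop quasilinearity. Say that the environment is \emph{non-satiated} if $A$ is a locally connected topological space, $u$ is jointly continuous, and each $u(\cdot,\theta)$ has an interval as its range and has no local maximum or minimum. Continuous, strictly monotone preferences on an open connected set of bundles are an example. An \emph{indifference set} of type $\theta$ is a nonempty level set of $u(\cdot,\theta)$.

If preferences depend only on a linear index, then a whole hyperplane of types shares each indifference set. The next definition rules out this feature, even locally.

\begin{definition}\label{d:nowhere}
$u$ is \emph{nowhere one-dimensional} if there do not exist a type $\theta$, a hyperplane $H$ through $\theta$, and a nonempty relatively open subset $C$ of an indifference set of $\theta$, such that every type in $H\cap\Theta$ is indifferent among all actions in $C$.
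\end{definition}

With two goods and $n\ge2$, it is enough that no two types share an arc of an indifference curve. When indifference sets are finite we need another condition. Three actions form a \emph{free triple} if each of their six strict rankings is held by some type.

\begin{definition}\label{d:rich}
A set of actions is \emph{rich} if it contains five actions of which every three form a free triple, or if it consists of exactly four actions of which every three form a free triple. $u$ is \emph{rich} if every indifference set of every type is rich.
\end{definition}

\begin{proposition}\label{p:general}
Assume that the environment is non-satiated and that $u$ is nowhere one-dimensional or rich. Then $u$ has strong convex choice if and only if it has an affine representation. That representation is unique up to multiplying by a positive constant and adding an affine function of $\theta$ alone.
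\end{proposition}

\paragraph{Proof idea.}
Each comparison of two actions has the sign of an affine function, known up to a positive multiple. We must choose the multiples so that these functions are differences. Think of them as prescribed directions for the edges of a figure with one vertex per action.

Take four actions among which some type is indifferent, with every three forming a free triple, and perturb them slightly. The indifference hyperplanes of any three still meet inside $\Theta$. By transitivity, the three directions then close up into a triangle. Four such triangles close up into a tetrahedron. Moving one vertex at a time gives an affine representation near the original type and utility level. It is unique up to scale and translation, so the local representations fit together.

The hypothesis cannot simply be dropped. Example~\ref{e:ratio} has two goods, strong convex choice, and neither a single index nor an affine representation; every indifference curve there is shared by a line of types. Example~\ref{e:one} shows that even one shared indifference set can prevent an affine representation.

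\subsection{Income Effects}

Let $A=Y\times\R$, with $Y$ discrete. Suppose $u((y,t),\theta)$ is continuous and strictly decreasing in $t$, and that its range in $t$ does not depend on $y$. The environment is non-satiated, and each indifference set contains one contract per outcome. Suppose there are at least four outcomes, and that any three contracts among which some type is indifferent form a free triple. Then $u$ is rich, so strong convex choice is equivalent to a representation
\[
\gamma(y,t)\cdot\theta+w(y,t).
\]
Income effects are thus allowed, but only through $\gamma$ and $w$. Example~\ref{e:roots} shows that four outcomes cannot be replaced by three.

\subsection{Cheap Talk}

In the multidimensional version of \citet{CS}, convex choice is what makes the sender's types pool in convex sets. Here each type has an ideal action, so Proposition~\ref{p:general} does not apply directly. On the other hand, ideal actions make richness automatic. We label each action by the type for which it is ideal, which absorbs any bias that moves ideal points homeomorphically.

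\begin{proposition}\label{p:spatial}
Assume $n\ge2$, $A=\Theta$, $u$ is continuous, and $a=\theta$ is the unique maximizer of $u(\cdot,\theta)$ for each $\theta$. Then $u$ has strong convex choice if and only if there is a strictly convex, continuously differentiable $\Phi:\Theta\to\R$ such that $u$ is represented by
\[
-\bigl[\Phi(\theta)-\Phi(a)-\nabla\Phi(a)\cdot(\theta-a)\bigr].
\]
\end{proposition}

The bracketed term is the Bregman loss of $\Phi$; a quadratic $\Phi$ gives weighted Euclidean preferences. \citet[Remark 2]{KK} single out weighted Euclidean preferences among those based on a norm. Proposition~\ref{p:spatial} needs no symmetry, homogeneity or translation invariance. It says that the sender must rank sure actions as if her type were the mean of an unknown state and she were being paid by a proper scoring rule for that mean.

\section{Conclusion}

Requiring local IC to suffice on all line segments leaves little freedom once types are multidimensional, even if mechanisms are deterministic. With transfers it leaves four families (Proposition~\ref{p:transfers}). With non-satiated preferences that are rich or nowhere one-dimensional, it leaves the affine form (Proposition~\ref{p:general}). In the spatial model it leaves Bregman losses (Proposition~\ref{p:spatial}).

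Two questions remain. First, our classification is complete under quasilinearity but not under income effects: we have not listed the preferences that fail both hypotheses of Proposition~\ref{p:general}, such as those with three outcomes. Second, one could try to verify IC along curved paths rather than segments. We do not know how much that adds beyond a reparameterization of types.

\appendix
\numberwithin{lemma}{section}
\numberwithin{example}{section}
\numberwithin{proposition}{section}

\section{Main Appendix}\label{app:proofs}

\subsection{Preliminaries}

Let $V$ be the vector space of affine functions on $\R^n$, with a fixed norm. We identify a hyperplane with its intersection with $\Theta$. Write $I(a,b)$ for the set of types indifferent between $a$ and $b$. Two actions are \emph{linked} if each is strictly preferred to the other by some type. The first lemma is essentially due to \citet{Grandmont}.

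\begin{lemma}\label{l:G}
Suppose $u$ is continuous in $\theta$ and has strong convex choice. If $I(a,b)$ is neither empty nor $\Theta$, then $a$ and $b$ are linked. If they are linked, there is a unique $L(a,b)\in V$ of norm one that has the sign of $u(a,\cdot)-u(b,\cdot)$ on $\Theta$. If $u$ is also continuous in the action, the linked pairs form an open set on which $L$ is continuous.
\end{lemma}

\begin{proof}
Suppose $\theta$ is indifferent and $\theta'$ strictly prefers $a$. By Definition~\ref{d:scc}, types between them strictly prefer $a$, and types on the same line beyond $\theta$ strictly prefer $b$. So the pair is linked, and every indifferent type is in the closure of both strict-preference sets.

For a linked pair these two sets are nonempty, open, convex and disjoint. A separating hyperplane has them strictly on opposite sides and contains every indifferent type. This gives $L(a,b)$.

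Being linked is clearly an open condition. As $(a',b')\to(a,b)$, any cluster point of $L(a',b')$ is nonnegative where $L(a,b)>0$ and nonpositive where $L(a,b)<0$. Having norm one, it equals $L(a,b)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:transfers}}

Strong convex choice says that, for every valuation difference $d$ and every $c\in\R$, the inequalities $d(\theta)>c$ and $d(\theta')\ge c$ imply $d>c$ strictly between $\theta$ and $\theta'$. This holds if $d$ is straight. Conversely, apply it to $d$ and $-d$. If $d(\theta)\ne d(\theta')$, then $d$ lies strictly between these values on the open segment. If $d(\theta)=d(\theta')$, letting $c$ approach this value shows that $d$ is constant on the segment. So strong convex choice holds if and only if all differences are straight.

By Lemma~\ref{l:G}, a nonconstant straight function has an open interval as its range. Its level sets are hyperplanes that vary continuously with the level, and it exceeds a given level exactly on one side of the corresponding hyperplane.

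A \emph{triple} is a list $(d_1,d_2,d_3)$ of nonconstant straight functions that sum to zero. If two of the three level hyperplanes through $\theta$ coincide, then so does the third. Otherwise the triple is \emph{transversal} at $\theta$, which is an open condition. When $n=2$ we write $\theta=(p,q)$. An affine change of these coordinates preserves the form of \eqref{eq:cubic}.

\begin{lemma}\label{l:GS}
Let $X\subset\R^2$ be open and convex.
\begin{enumerate}
\item Smooth functions $d_1,d_2,d_3$ on $X$ that sum to zero, with $\nabla d_1$ and $\nabla d_2$ everywhere independent, are straight if and only if they form a cubic triple.
\item If the right-hand side of \eqref{eq:cubic} has three pairwise independent real linear factors at each $\theta\in X$, then \eqref{eq:cubic} is solved by a cubic triple. The triple is real-analytic, and it is unique up to order and additive constants.
\end{enumerate}
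\end{lemma}

\begin{proof}
Let $\omega_1,\omega_2,\omega_3$ be smooth, pairwise independent vector fields that sum to zero. Locally, choose coordinates in which $\omega_i=w_i(-m_i,1)$, with $w_i\neq0$ and distinct slopes $m_i$. Let $F(\theta,z)$ be the left-hand side of \eqref{eq:cubic} with $\omega_i$ in place of $\nabla d_i$ and $\xi=(1,z)$. Since $\sum_i w_i=\sum_i w_im_i=0$, direct calculation gives
\begin{equation}\label{eq:pf}
-\frac1{F(\theta,z)}=\sum_i\frac{w_i}{z-m_i},
\qquad\text{so that}\qquad
w_i=-\frac1{F_z(\theta,m_i)}.
\end{equation}
Applying $\partial_p+z\partial_q$ to the sum, and using $\sum_i\partial_qw_i=0$, yields
\[
\sum_i\frac{\partial_pw_i+\partial_q(w_im_i)}{z-m_i}
+\sum_i\frac{w_i\,(\partial_pm_i+m_i\partial_qm_i)}{(z-m_i)^2}.
\]
Hence $(\partial_p+z\partial_q)F\equiv0$ if and only if all six numerators vanish. The first three say that each $\omega_i$ is locally a gradient. The last three say that the curves orthogonal to $\omega_i$ are lines.

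Next, $(\partial_p+z\partial_q)F\equiv0$ if and only if, locally, $F=G(1,z,q-zp)$ for a homogeneous cubic $G$. The ``if'' part is clear. For the converse, work near the origin and write $F=\sum_{j=0}^3f_jz^j$. The equation gives $\partial_qf_3=0$ and $\partial_qf_{j-1}=-\partial_pf_j$, so $\partial_q^{4-j}f_j=0$. Thus $F(0,c,z)$ is a polynomial of total degree at most three in $(c,z)$. The equation also gives $F(p,q,z)=F(0,q-zp,z)$ for $|z|\le1$ and small $(p,q)$, and the resulting polynomial identity extends to all $z$. Because $G$ is determined by \eqref{eq:cubic} on any open set, the local cubics agree throughout $X$.

This proves part 1. Indeed, if the level curves are lines and the gradient is nonzero, then the derivative along any segment vanishes either identically or nowhere.

For part 2, scale the three linear factors so that they sum to zero. This determines them up to a common multiple. The left-hand side of \eqref{eq:cubic} is homogeneous of degree $-1$ in that multiple, so exactly one choice satisfies \eqref{eq:cubic}. The resulting fields $\omega_i$ are analytic, can be labeled consistently on the convex set $X$, and are gradients by the first two paragraphs.
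\end{proof}

\begin{lemma}\label{l:smooth}
Let $n=2$. Near a type at which a triple is transversal, its members are smooth and have nonzero gradients.
\end{lemma}

\begin{proof}
Put the type at the origin, with $d_i(0)=0$ and none of the three level lines vertical. For small $s$, write the line $\{d_i=s\}$ as $q=m_i(s)p+c_i(s)$. There is $\rho>0$ such that these lines stay in $\Theta$ for $|p|\le\rho$. Distinct level lines do not meet there, so
\begin{equation}\label{eq:nocross}
\rho\,|m_i(s)-m_i(s')|<|c_i(s)-c_i(s')|\qquad\text{for }s\ne s'.
\end{equation}
Hence $c_i$ is strictly monotone, and $P_i:=(m_i,c_i,1)$ is continuous and of bounded variation.

For small $s_1,s_2$, the lines $\{d_1=s_1\}$ and $\{d_2=s_2\}$ meet at a type $(p,q)=\theta(s_1,s_2)$. It also lies on $\{d_3=s_3\}$, where $s_3:=-s_1-s_2$. So the cross product $P_1(s_1)\times P_2(s_2)$ is a nonzero multiple of $(p,1,-q)$ and is orthogonal to $P_3(s_3)$. For any smooth $\chi$ with small support, $P_3(s)$ is therefore orthogonal to
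\[
K_\chi(s):=\int\chi(t)\,P_1(t)\times P_2(-s-t)\,dt.
\]
The types $\theta(t,-t)$ are distinct for distinct $t$. Taking $\chi$ and $\chi'$ concentrated near two different values of $t$ thus makes $K_\chi(0)$ and $K_{\chi'}(0)$ independent. Near $s=0$, $P_3$ is then $K_\chi\times K_{\chi'}$ divided by its last coordinate.

Each $K_\chi$ is built from convolutions. It is $C^1$ because $\chi P_1$ has bounded variation and $P_2$ is continuous. It is $C^{j+1}$ if $P_1$ and $P_2$ are $C^j$ with $j\ge1$. The same reasoning applies to each index and at every nearby type. By induction, all $P_i$ are smooth near $0$, and so is $\theta(s_1,s_2)$.

Differentiating $q=m_i(s_i)p+c_i(s_i)$ gives $dq-m_i\,dp=g_i\,ds_i$, where $g_i:=m_i'p+c_i'$. Multiply by $\lambda_i:=m_{i+1}-m_{i+2}\ne0$ and add. The left-hand sides cancel, so $\lambda_1g_1=\lambda_2g_2=\lambda_3g_3$. By \eqref{eq:nocross}, when $|p|<\rho$ we have $g_i=0$ if and only if $c_i'(s_i)=0$. If $c_1'(0)=0$, then setting $s_1=0$ gives $c_2'=0$ on an interval, contradicting strict monotonicity. So every $g_i$ is nonzero at the origin. By the implicit function theorem, $d_i$ is smooth and $\partial_qd_i=1/g_i$.
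\end{proof}

\begin{lemma}\label{l:global}
A triple that is transversal at one type is transversal at all types. The affine functions that define its level sets span a three-dimensional space $W\subset V$. There is a basis $\ell,\ell_1,\ell_2$ of $W$ with $\ell>0$ on $\Theta$. For any such basis, the triple is a cubic triple composed with $\tau=(\ell_1/\ell,\ell_2/\ell)$.
\end{lemma}

\begin{proof}
\emph{Transversality when $n=2$.} The non-transversal types form a closed union of level lines of $d_1$. Suppose there are some. Let $\Omega$ be a connected component of the transversal types. It is the inverse image under $d_1$ of an open interval, hence convex, and it is bordered in $\Theta$ by a line of non-transversal types. Choose coordinates in which that line is $q=0$. By Lemmas~\ref{l:GS} and \ref{l:smooth}, \eqref{eq:cubic} holds on $\Omega$.

As $\theta\in\Omega$ approaches $(p,0)\in\Theta$, all three slopes $m_i$ tend to zero. These slopes are the roots of $F(\theta,z)=G(1,z,q-zp)$. So $G(1,z,-zp)$ is a multiple of $z^3$ for every $p$ in an interval. It follows that $G(1,z,c)$ has no monomial of degree below three, and $F$ is homogeneous of degree three in $(q,z)$. For fixed $p$, \eqref{eq:pf} then gives $\partial_qd_1=C/q^2$ with $C\ne0$. This makes $d_1$ unbounded as $q\to0$, contradicting continuity.

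\emph{Transversality when $n>2$.} Suppose the triple is transversal at $\theta_0$ but not at $\theta^*$. Let $H_i$ be the level hyperplanes through $\theta_0$. Then $\theta^*\notin H_1$, since otherwise all of $H_1$ would be non-transversal. Take the plane through $\theta_0$ spanned by $\theta^*-\theta_0$ and a direction parallel to $H_1$ but not to $H_2$. Restricted to this plane, the triple is transversal at $\theta_0$ but not at $\theta^*$, which we have ruled out.

\emph{The space $W$.} Fix $\theta_0$ and normalize $d_i(\theta_0)=0$. Let $L_i(s)\in V$ define $\{d_i=s\}$, continuously in $s$. For small $s_1+s_2+s_3=0$, the three hyperplanes are distinct and share an intersection of codimension two. So each $L_i(s_i)$ lies in the span of the other two.

For small $\epsilon>0$, let $W_\epsilon:=\Span\{L_1(0),L_2(0),L_1(\epsilon)\}$. It has dimension three, because only the last function is nonzero at $\theta_0$. It contains, successively,
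\[
L_3(0),\quad L_3(-\epsilon),\quad L_2(\epsilon),\quad L_2(-\epsilon),\quad L_1(-\epsilon),\quad L_3(\epsilon).
\]
By induction it contains every $L_i(j\epsilon)$ with $j$ an integer and $|j\epsilon|$ below a bound independent of $\epsilon$. In particular $W_{\epsilon/2}=W_\epsilon$. By continuity, $W_\epsilon$ contains $L_i(s)$ for all small $s$. This space is therefore locally constant in $\theta_0$, and so is a single space $W$.

\emph{Reduction to the plane.} At each type some member of $W$ is nonzero. So evaluation maps $\Theta$ onto a convex subset of the dual of $W$ that omits zero. Separation gives a nonzero $\ell\in W$ with $\ell\ge0$ on $\Theta$, and $\ell>0$ because $\Theta$ is open. The map $\tau$ has rank two everywhere and sends each segment monotonically onto a segment or to a point. So $\tau(\Theta)$ is open and convex.

If $\tau(\theta)=\tau(\theta')$, the same members of $W$ vanish at both types, so $d_i(\theta)=d_i(\theta')$. The $d_i$ thus induce a transversal triple on $\tau(\Theta)$. It is a cubic triple by Lemmas~\ref{l:GS} and \ref{l:smooth}.
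\end{proof}

We can now speak simply of transversal triples. Call a nonconstant straight function \emph{elementary} if the affine functions that define its level sets span a space of dimension two.

\begin{lemma}\label{l:pencil}
Let $(d_1,d_2,d_3)$ be a transversal triple.
\begin{enumerate}
\item If $d_1$ is not elementary, then $\{d_2,d_3\}$ is, up to additive constants, the only pair that completes $d_1$ to a transversal triple.
\item If two members are elementary, then so is the third. Up to additive constants, either $d_i=(\ell_i-\ell_{i+1})/\ell$ for all $i$, with $\ell>0$, or $d_i=k\log(\ell_i/\ell_{i+1})$ for all $i$, with $k\ne0$ and $\ell_1,\ell_2,\ell_3$ positive and linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part 1.} The level sets of $d_1$ span $W$, so all completions share $W$ and we may take $n=2$. Let $G$ and $\tilde G$ belong to two completions, and set $R(z,c):=(G-\tilde G)(1,z,c)$. Work near a type at which no level line of either triple is vertical.

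By \eqref{eq:pf}, $F(\theta,m_1)=0$ and $F_z(\theta,m_1)=-1/\partial_qd_1$ for both completions. So at each point of the arc $(m_1(s),c_1(s))$, the polynomial $R$ vanishes, and so does its derivative in direction $(1,-p)$ for an interval of values of $p$. Every point of the arc is thus a singular point of $R=0$.

A nonzero polynomial of degree at most three has infinitely many singular zeros only if it has a repeated linear factor, and they then lie on that line. If $R\ne0$, the affine functions that define the level sets of $d_1$ over an interval of levels lie in a two-dimensional space. By analyticity all of them do, a contradiction. So $G=\tilde G$, and Lemma~\ref{l:GS} gives the claim.

\emph{Part 2.} Again take $n=2$. The cubic $G$ vanishes at the coordinates of every level line. If $d_1$ and $d_2$ are elementary, $G$ therefore has two linear factors. At each type they account for the directions of the first two level lines. The remaining linear factor of $G$ must vanish on the level lines of $d_3$, which is thus elementary.

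Let $E_i\subset W$ be the two-dimensional space belonging to $d_i$. At each type, the members of $E_i$ that vanish are exactly the multiples of the function defining the level line. By transversality the $E_i$ are distinct, and a nonzero function lying in two of them vanishes nowhere on $\Theta$. There are two cases.
\begin{itemize}
\item All three contain a common $\ell>0$. Choose $e_i\in E_i\setminus\R\ell$ that sum to zero, and put $\tilde d_i:=e_i/\ell$.
\item Otherwise, choose positive $\ell_i\in E_{i-1}\cap E_i$. They are independent. Put $\tilde d_i:=\log(\ell_i/\ell_{i+1})$.
\end{itemize}
In either case the $\tilde d_i$ sum to zero and have the same level lines as the $d_i$. Hence $\nabla d_i=\mu\nabla\tilde d_i$ for one smooth function $\mu$. Symmetry of second derivatives makes $\nabla\mu$ parallel to every $\nabla\tilde d_i$, so $\mu$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:transfers}]
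In each of the four forms all differences are straight. This is immediate for form 1. For forms 2 and 3, a ratio of affine functions with positive denominator is straight. For form 4, use Lemma~\ref{l:GS} and the fact that $\tau$ maps segments monotonically.

Conversely, suppose all differences are straight, and write $v_y:=v(y,\cdot)$. Call three inequivalent outcomes transversal if their differences are.

\emph{Step 1: no three outcomes are transversal.} If all outcomes are equivalent, form 1 is trivial. Otherwise let $\tau:=v_1-v_2$ be nonconstant. For any $y$, either $y$ is equivalent to $1$ or $2$, or the three differences have the same level sets. So $v_y-v_1$ is a function of $\tau$. Any compact interval of values of $\tau$ is traversed monotonically along a segment. Thus each difference is a constant or strictly monotone function of $\tau$, which is form 1.

From now on let outcomes $1,2,3$ be transversal. If every outcome is equivalent to one of them, Lemma~\ref{l:global} gives form 4. So assume there are at least four inequivalent outcomes.

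\emph{Step 2: in every transversal triple of outcomes, all differences are elementary.} Suppose this fails, say for $1,2,3$. By Lemma~\ref{l:pencil}, two of the differences are not elementary. Label them $f=v_2-v_1$ and $g=v_3-v_1$. Let $4$ be an outcome inequivalent to these three, and let $e=v_4-v_1$. We ignore additive constants.

The level sets of $e$ differ from those of $f$ or those of $g$, say $f$. Then $(f,e-f,-e)$ and $(f,g-f,-g)$ are both transversal. By Lemma~\ref{l:pencil}, $e=g$ or $e=f-g$, and the first is excluded. But then $(g,e-g,-e)$ is transversal too, so the same lemma gives $e=f$ or $e=g-f$. Either contradicts $e=f-g$.

\emph{Step 3: the triples fit together.} By Step 2, every transversal triple of outcomes is fractional or logarithmic in the sense of Lemma~\ref{l:pencil}. We use the following fact. If $\sum_jc_j\log\ell_j$ is a rational function, where $\sum_jc_j=0$ and the $\ell_j$ are positive and pairwise non-proportional, then all $c_j=0$. To see this, restrict to a generic line and compare the residues of the derivative.

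After normalization, either $v_i=\ell_i/\ell$ for $i=1,2,3$, or $v_i=k\log\ell_i$ for $i=1,2,3$. Let $y$ be inequivalent to these outcomes. As in Step 2, it is transversal with two of them, say $1$ and $2$.

In the first case $v_1-v_2$ is a nonconstant ratio with denominator $\ell$. By the fact, the triple $1,2,y$ is fractional, and its denominator must be proportional to $\ell$. So $v_y=\ell_y/\ell$ for some $\ell_y$. This gives form 2.

In the second case the triple $1,2,y$ is logarithmic, with a coefficient $k'$ and functions $\ell_1',\ell_2',\ell_y'$. Comparing the two expressions for $v_1-v_2$ leaves two possibilities, up to positive multiples of these functions.
\begin{itemize}
\item $(k',\ell_1',\ell_2')=(k,\ell_1,\ell_2)$. Then $v_y=k\log\ell_y'$ up to a constant.
\item $(k',\ell_1',\ell_2')=(-k,\ell_2,\ell_1)$. Then, up to a constant,
\[
v_y-v_3=k\log\frac{\ell_1\ell_2}{\ell_y'\ell_3}.
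\]
Neither $\ell_y'$ nor $\ell_3$ is proportional to $\ell_1$ or $\ell_2$, so at least three distinct logarithms appear. But $y$ and $3$ are transversal with $1$ or with $2$, so $v_y-v_3$ is rational or involves only two logarithms. This contradicts the fact.
\end{itemize}
Only the first possibility remains, which gives form 3.
\end{proof}

\subsection{Proof of Proposition~\ref{p:general}}

We prove a version that also yields Proposition~\ref{p:spatial}. Throughout this subsection, $A$ is locally connected, $u$ is jointly continuous, and $u$ has strong convex choice. For $m=(\theta,r)\in\Theta\times\R$, let $C(m):=\{a:u(a,\theta)=r\}$. Two observations will be used repeatedly.

\begin{itemize}
\item[(F)] \emph{Three actions in $C(m)$ form a free triple if and only if $I(a,b)$ and $I(a,c)$ are distinct hyperplanes.} If they are, then $I(b,c)$ is a third hyperplane containing their intersection, and the six sectors give the six rankings. If they are not, Lemma~\ref{l:G} shows that some ranking is missing.

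\item[(O)] \emph{If $a\in C(m)$ is not a local extremum of $u(\cdot,\theta)$ and $N$ is a neighborhood of $a$, then $C(m')$ meets $N$ for all $m'$ near $m$.} Indeed, a connected neighborhood inside $N$ contains a strictly better and a strictly worse action, and the intermediate value theorem applies.
\end{itemize}

\begin{proposition}\label{p:M}
Let $M\subset\Theta\times\R$ be open, with $\{r:(\theta,r)\in M\}$ a nonempty interval for each $\theta$. Suppose that for each $m=(\theta,r)\in M$, the set $C(m)$ is rich and contains no local extremum of $u(\cdot,\theta)$. Then there is a continuous $h:M\to\R$, strictly increasing in $r$, such that for every action $a$ the function $\theta\mapsto h(\theta,u(a,\theta))$ is locally affine wherever it is defined.
\end{proposition}

A \emph{scale} at $m=(\theta_0,r_0)\in M$ is a function $h$ defined near $m$ and strictly increasing in $r$. It \emph{linearizes} $a\in C(m)$ if there is a ball around $\theta_0$ on which $\theta\mapsto h(\theta,u(x,\theta))$ is affine for every $x$ near $a$. Scales $h$ and $h'$ are \emph{equivalent} at $m$ if $h'=\lambda h+\ell$ near $m$ for some $\lambda>0$ and $\ell\in V$. A \emph{realization} of pairwise linked actions $(x_i)$ is a list $(f_i)$ in $V$ such that each $f_i-f_j$, $i\neq j$, is a positive multiple of $L(x_i,x_j)$.

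\begin{lemma}\label{l:exist}
If every three of $a_1,\dots,a_4\in C(m)$ form a free triple, then some continuous scale at $m$ linearizes all four.
\end{lemma}

\begin{proof}
By (F) and continuity of $L$, there are open neighborhoods $N_i$ of $a_i$ with the following property. For any choice of $x_i\in N_i$ and any distinct $i,j,k$, the sets $I(x_i,x_j)$ and $I(x_i,x_k)$ are distinct hyperplanes that meet at a type $\theta'$ with $(\theta',u(x_i,\theta'))\in M$. Write $L_{ij}:=L(x_i,x_j)$.

\emph{Three actions.} By transitivity, $L_{ik}$ vanishes where $L_{ij}$ and $L_{jk}$ both do. So
\begin{equation}\label{eq:tri}
L_{ik}=\alpha L_{ij}+\beta L_{jk}.
\end{equation}
Here $\alpha>0$, as we see from a type that strictly prefers $x_i$ to $x_j$ and is indifferent between $x_j$ and $x_k$. Similarly $\beta>0$. The coefficients are unique and continuous in the actions. Hence a realization of two of the actions extends uniquely, and continuously, to any third.

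\emph{Four actions.} We claim that a realization of any two, say $(f_1,f_2)$, extends to all four. Define $f_3$ and $f_4$ from the triples $123$ and $124$. We must show that $f_3-f_4$ is a positive multiple of $L_{34}$. By \eqref{eq:tri}, $L_{34}$ belongs to both
\[
\Span\{f_3-f_1,\ f_4-f_1\}\qquad\text{and}\qquad\Span\{f_3-f_2,\ f_4-f_2\}.
\]
Let $\theta'$ be a type as above that is indifferent among $x_1,x_2,x_3$.

Suppose first that $\theta'$ is not indifferent between these and $x_4$. Then $f_2-f_1$ and $f_3-f_1$ are independent and vanish at $\theta'$, while $f_4-f_1$ does not. So the four $f_i$ are affinely independent, and the two spans meet in the line through $f_3-f_4$. Thus $f_3-f_4\in\R L_{34}$.

If instead $\theta'$ is indifferent among all four, then $x_4$ is not a local extremum for $\theta'$. Actions arbitrarily close to $x_4$ fall under the first case, and $f_3-f_4\in\R L_{34}$ follows by continuity.

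In both cases the multiple is positive, because $f_3-f_4$ and $L_{34}$ are both positive combinations of the independent functions $L_{31}$ and $L_{14}$.

\emph{The scale.} Fix a realization $(f_1,\dots,f_4)$ of $(a_1,\dots,a_4)$. For $x\in N_i$, replace $a_i$ by $x$. The other three $f_j$ extend uniquely to a realization of the new list; call the new entry $\varphi_i(x)$. It is continuous in $x$, and it is determined by any two of the other three actions.

Now take $x\in N_i$ and $x'\in N_j$ with $i\ne j$, and let $k,l$ be the remaining indices. Extend $(f_k,f_l)$ to a realization of $(x,x',a_k,a_l)$. Its first two entries must be $\varphi_i(x)$ and $\varphi_j(x')$. Therefore
\begin{equation}\label{eq:sign}
\varphi_i(x)-\varphi_j(x')\ \text{ has the sign of }\ u(x,\cdot)-u(x',\cdot).
\end{equation}
By (O), for $(\theta,r)$ near $m$ each $N_i$ contains some $x$ with $u(x,\theta)=r$. Set $h(\theta,r):=\varphi_i(x)(\theta)$. By \eqref{eq:sign}, this does not depend on $i$ or $x$ and is strictly increasing in $r$. It is continuous by (O) and continuity of $\varphi_i$. It linearizes each $a_i$ by construction.
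\end{proof}

\begin{lemma}\label{l:unique}
Two scales at $m$ that linearize all three actions of a free triple in $C(m)$ are equivalent at $m$.
\end{lemma}

\begin{proof}
Let the triple be $a_1,a_2,a_3$. For $x_i$ near $a_i$, the two scales give affine functions $\varphi(x_i)$ and $\varphi'(x_i)$ on a small ball, which the three indifference hyperplanes cross. So both lists are realizations of $(x_1,x_2,x_3)$. The functions $L(x_i,x_j)$ are pairwise independent, so the linear relation among them is unique up to a multiple. Hence $\varphi'(x_i)=\lambda\varphi(x_i)+\ell$ for $i=1,2,3$, with $\lambda>0$.

Any two entries determine $(\lambda,\ell)$. Changing one $x_i$ at a time shows that $(\lambda,\ell)$ does not depend on the $x_i$. The claim follows from (O).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:M}]
Call a scale \emph{perfect} at $m$ if it linearizes every action in $C(m)$. By Lemma~\ref{l:unique}, all perfect scales at $m$ are equivalent.

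\emph{A continuous perfect scale exists at each $m$.} If $C(m)$ has four elements, this is Lemma~\ref{l:exist}. Otherwise let $S\subset C(m)$ consist of five actions of which every three are free. Any two four-element subsets of $S$ share a free triple. By Lemmas~\ref{l:exist} and \ref{l:unique}, one continuous scale $h$ linearizes all of $S$.

Take any $e\in C(m)$. We claim that the sets $I(e,s)$, $s\in S$, include three distinct hyperplanes. If $I(e,s)=\Theta$ for some $s$, then $I(e,s')=I(s,s')$ for the other four members $s'$, and these are distinct by (F). If not, all five sets are hyperplanes. None occurs three times, since the corresponding members of $S$ would not be free. This proves the claim.

By (F), $e$ and three members of $S$ therefore satisfy the hypothesis of Lemma~\ref{l:exist}. By Lemma~\ref{l:unique}, the resulting scale is equivalent to $h$. So $h$ linearizes $e$.

\emph{A scale that is perfect at $m$ is perfect at all nearby $m'$.} Fix a free triple in $C(m)$. By (O), (F) and continuity of $L$, the set $C(m')$ contains a free triple close to it, which the scale linearizes. By Lemma~\ref{l:unique}, the scale is equivalent at $m'$ to a perfect one, and so is perfect.

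\emph{Gluing.} Near each point of $M$, the perfect scales are thus exactly the functions $\lambda h+\ell$, and different pairs $(\lambda,\ell)$ have different germs at every point. So the germs of perfect scales form a covering space of $M$. A partition of unity gives a continuous $\sigma$ with $(\theta,\sigma(\theta))\in M$ for all $\theta$. As the fibers of $M$ are intervals, $M$ deformation retracts onto the graph of $\sigma$ and is contractible. The covering therefore has a global section $h$. It is locally strictly increasing in $r$, hence strictly increasing on each fiber.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:general}]
Assume strong convex choice. We first show that if $u$ is nowhere one-dimensional, then it is rich. Let $C$ be an indifference set of $\theta$. Let $S\subset C$ be finite and nonempty, with all pairs linked and all triples free; a singleton qualifies. For $s\in S$ and a hyperplane $H$ through $\theta$, the set
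\[
\{c\in C:H\subset I(c,s)\}
\]
is closed in $C$ and, by Definition~\ref{d:nowhere}, has empty interior in $C$. Let $H$ range over the hyperplanes $I(s,s')$ and one arbitrary hyperplane through $\theta$. Finitely many such sets cannot cover $C$, so some $c\in C$ lies in none of them. Each $I(c,s)$ is then a hyperplane distinct from every $I(s,s')$. By (F), we can add $c$ to $S$. Repeating gives five actions.

Now let $M:=\{(\theta,u(a,\theta)):a\in A,\ \theta\in\Theta\}$. It is open by (O), and its fibers are intervals. With $h$ from Proposition~\ref{p:M}, the function $h(\theta,u(a,\theta))$ represents $u$. It is locally affine on $\Theta$, hence affine.

Any affine representation defines a scale that is perfect throughout $M$. Uniqueness follows from Lemma~\ref{l:unique} and connectedness of $M$. The converse implication is immediate.
\end{proof}

\subsection{Proof of Proposition~\ref{p:spatial}}

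Adding $\Phi(\theta)$ turns the Bregman representation into an affine one, which proves the ``if'' part. For the converse, assume strong convex choice. Distinct actions $a,b$ are linked, and $I(a,b)$ strictly separates the points $a$ and $b$, because each of those types strictly prefers its own ideal action.

If $b$ lies strictly between $\theta$ and $a$, then $L(b,a)$ is negative at $a$ and positive at $b$, hence positive at $\theta$. So $u(\cdot,\theta)$ strictly decreases along rays from $\theta$ and has no local extremum other than $\theta$. Let
\[
M:=\{(\theta,u(a,\theta)):a\ne\theta\}.
\]
It is open by (O). Its fibers are intervals because $\Theta\setminus\{\theta\}$ is connected when $n\ge2$.

For $m=(\theta,r)\in M$, the function $u(\cdot,\theta)-r$ takes both signs. So $C(m)$ disconnects $\Theta$ and is infinite. Any three of its elements form a free triple. Otherwise, by (F), one hyperplane would strictly separate each pair among three points, which is impossible. Hence $C(m)$ is rich.

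Take $h$ from Proposition~\ref{p:M}. The function $\theta\mapsto h(\theta,u(a,\theta))$ is locally affine on the connected set $\Theta\setminus\{a\}$, so it agrees there with some $\varphi(a)\in V$. The difference $\varphi(a)-\varphi(b)$ has the sign of $L(a,b)$ except possibly at two points, so it is a positive multiple of $L(a,b)$. Thus $\varphi(a)(\theta)$ represents $u$. Moreover, $\varphi$ is continuous at each $a$, as we see by evaluating it at $n+1$ affinely independent types other than $a$.

Define $\Phi(\theta):=\varphi(\theta)(\theta)=\max_a\varphi(a)(\theta)$. This function is convex, and $\varphi(a)$ supports it at $a$ and touches it nowhere else. So $\Phi$ is strictly convex. The slope of $\varphi(a)$ is a continuous selection of subgradients, so $\Phi$ is continuously differentiable and
\[
\varphi(a)(\theta)=\Phi(a)+\nabla\Phi(a)\cdot(\theta-a).
\]
Subtracting $\Phi(\theta)$ gives the stated representation.\hfill$\square$

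\section{Examples}

\begin{example}\label{e:noaffine}
The preferences in Example~\ref{e:roots} have no affine representation. Suppose there were one, with $\varphi_i(t_i)\in V$ the utility of the contract $(y_i,t_i)$. Put $s_i:=t_i-t_{i+1}$, and consider the open set of transfers for which each $s_i$ is close to $d_i(\theta_0)$ for a fixed type $\theta_0$. With $\Lambda(s):=s^3-\theta_1s-\theta_2\in V$, we must have
\[
\varphi_i(t_i)-\varphi_{i+1}(t_{i+1})=\mu_i(t_i,t_{i+1})\,\Lambda(s_i),\qquad\mu_i\ne0.
\]
The left-hand sides sum to zero. Since $\sum_is_i=0$, the only linear relation among the $\Lambda(s_i)$ is $\sum_i(s_{i+1}-s_{i+2})\Lambda(s_i)=0$, up to a multiple. Therefore
\[
\frac{\mu_1(t_1,t_2)}{\mu_2(t_2,t_3)}=\frac{t_1+t_2-2t_3}{t_2+t_3-2t_1}.
\]
The logarithm of the absolute value of the right-hand side must then have zero cross-derivative in $(t_1,t_3)$. But that derivative is $2(t_1+t_2-2t_3)^{-2}-2(t_2+t_3-2t_1)^{-2}$, which does not vanish on any open set.
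\end{example}

\begin{example}\label{e:ratio}
Let $A=\Theta=\R^2_{>0}$ and $u(a,\theta)=(a_1+\theta_1)/(a_2+\theta_2)$, a benefit--cost ratio with the same geometry as weighted utility \citep{Chew}. The environment is non-satiated. Clearing denominators shows that $u(a,\theta)-u(b,\theta)$ has the sign of an affine function of $\theta$, which vanishes when $a$, $b$ and $-\theta$ are collinear. So $u$ has strong convex choice, and each indifference curve is shared by a line of types.

Lines of indifferent types pass through each type with every positive slope, so there is no single index. There is no affine representation either. Take three non-collinear actions that are strictly ordered in both coordinates. Each pair is linked, and the three lines of indifferent types form a triangle in $\R^2$. Their defining functions are linearly independent, so positive multiples of them cannot sum to zero.
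\end{example}

\begin{example}\label{e:one}
Let $\Theta=\R^2_{>0}$ and $A=\R\times\R^3_{>0}$, with
\[
u((w,x),\theta)=\frac{w}{x_0+x_1\theta_1+x_2\theta_2}.
\]
The environment is non-satiated, and clearing denominators again gives strong convex choice. All types share the indifference set $\{w=0\}$, but no two types share an open piece of any other.

On the actions with $w>0$, the function $-(x_0+x_1\theta_1+x_2\theta_2)/w$ is an affine representation. By Proposition~\ref{p:general}, it is unique up to scale and translation. It is unbounded below for each type, so it cannot be extended to the worse actions with $w=0$. Hence $u$ has no affine representation.
\end{example}

\end{document}
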